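\documentclass[rmp,onecolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\aem}{\alpha_\text{em}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Unitarity bounds on the generalized polarizabilities of the nucleon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized polarizabilities (GPs) describe how an electromagnetic field
deforms the nucleon at a resolution given by the momentum transfer $Q$. At
$Q^2=0$, Baldin's sum rule fixes $\alpha_{E1}+\beta_{M1}$ by the photoabsorption
cross section. At $Q^2>0$, the analyses of virtual Compton scattering treat this
sum as a free parameter. We show that at every $Q^2$ it is bounded by an integral
over the geometric mean of two inclusive cross sections, one for real and one for
virtual photons. The assumptions are unitarity, analyticity, and the analog of the
high-energy condition behind Baldin's sum rule. The bound is an equality at
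$Q^2=0$ and is optimal for the given input. It extends to three combinations of
the six GPs, whereas the other three can not be bounded under these assumptions.
We also obtain an inequality for the measured unpolarized structure functions and
a lower limit for the polarizability radius. Published inclusive data yield
$|\alpha_{E1}+\beta_{M1}|\lesssim 7\times10^{-4}$~fm$^3$ for the proton at
$Q^2=0.33$~GeV$^2$. The terms beyond one-pion production that have been used to
describe the enhancement seen there at MAMI are about twice as large as allowed.
\end{abstract}

\maketitle
\tableofcontents

\section{INTRODUCTION}
\label{sec:I}

A composite system can be polarized because it can be excited. For the nucleon
this connection is expressed by the sum rule of Baldin (1960),
\begin{equation}\label{eq:baldin}
\alpha_{E1}+\beta_{M1}=\frac{1}{2\pi^2}\int_{\nu_0}^\infty
\frac{d\nu}{\nu^2}\,\sigma_T(\nu)\equiv\mathcal B_0\,,
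\end{equation}
with $\sigma_T$ the total photoabsorption cross section,
$\nu_0=m_\pi+m_\pi^2/2M$ the pion threshold, and $M$ the nucleon mass. Virtual
Compton scattering (VCS), $\gamma^*N\to\gamma N$, resolves the induced
polarization in space. At low energy it is described by six generalized
polarizabilities (GPs), among them $\alpha_{E1}(Q^2)$ and $\beta_{M1}(Q^2)$
(Guichon \emph{et al.}, 1995; Drechsel \emph{et al.}, 1998). Since the initial and
final photons differ, there is no optical theorem for VCS. The generalized Baldin
sum rule of inclusive electron scattering (Drechsel \emph{et al.}, 2003) concerns
the forward scattering of two virtual photons, and hence a different function
of $Q^2$.

Drechsel and Walcher (2008) reviewed both subjects. Following Pasquini
\emph{et al.} (2001), they described the scalar GPs by a dispersion integral over
$\pi N$ states plus fitted ``asymptotic'' terms of dipole form. They noted that no
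single dipole accounts for all the data. The MAMI result at $Q^2=0.33$~GeV$^2$
(Roche \emph{et al.}, 2000) calls for a mass $\Lambda_\alpha=1.79$~GeV, the other
experiments for about 0.7~GeV. This enhancement was seen again by Janssens
\emph{et al.} (2008), but not at neighboring values of $Q^2$ (Beri\v{c}i\v{c}
\emph{et al.}, 2019). Li \emph{et al.} (2022) then reported a smaller enhancement
at the same place, and the matter is still under discussion (Weiss, 2026). In the
most recent dispersive framework, $\alpha_{E1}(Q^2)+\beta_{M1}(Q^2)$ is a free
subtraction constant (Danilkin \emph{et al.}, 2026). The known model-independent
relations between GPs and inclusive data (Pascalutsa and Vanderhaeghen, 2015;
Lensky \emph{et al.}, 2018) involve only values and slopes at $Q^2=0$. Those for
the scalar GPs also contain constants that have not been measured independently.

In this work we derive a relation for all $Q^2$,
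\begin{equation}\label{eq:main0}
\frac{\sqrt{1+2\tau}}{1+\tau}\,\big|\alpha_{E1}(Q^2)+\beta_{M1}(Q^2)\big|
\le\frac{1}{2\pi^2}\int_{\nu_0}^\infty\frac{d\nu}{\nu^2}
\sqrt{\sigma_T(\nu)\,\tilde\sigma(\nu,Q^2)}\equiv\mathcal R(Q^2)\,,
\end{equation}
where $\tau=Q^2/4M^2$, and $\tilde\sigma$ is given by the inclusive structure
function $F_2$,
\begin{equation}\label{eq:sigmatilde}
\tilde\sigma(\nu,Q^2)=\frac{4\pi^2\aem}{Q^2}\,(1-x_B)\,F_2(x_B,Q^2)\,,\qquad
x_B=\frac{Q^2}{Q^2+2M\nu}\,.
\end{equation}
For $Q^2\to0$ we have $\tilde\sigma\to\sigma_T$, and Eq.~(\ref{eq:main0}) is
saturated by Eq.~(\ref{eq:baldin}).

Several ingredients are known. Fixed-$t$ dispersion relations for the GPs,
including one for $\alpha_{E1}+\beta_{M1}$, are due to Pasquini \emph{et al.}
(2001). De R\'ujula \emph{et al.} (1971) used the Schwarz inequality to bound the
absorptive part of two-photon exchange by inclusive data, and the same idea gives
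the positivity constraints on generalized parton distributions (Pire
\emph{et al.}, 1999). The light-like current component that we employ is familiar
from Drell and Yan (1970). Our step is to align this component with the momentum
of the real photon. The dispersion integral for the GPs then becomes a scalar
product of two vectors whose lengths are finite and measured. To our knowledge,
the resulting bounds have not been given before.

Section~\ref{sec:II} sets up the amplitude and its dispersion relation. In
section~\ref{sec:III} we derive the bounds, show in which sense they are optimal,
and check them in chiral perturbation theory (ChPT). Section~\ref{sec:IV} compares
with the proton data, and section~\ref{sec:V} lists what remains open.

\section{Virtual Compton scattering at $t=-Q^2$}
\label{sec:II}

\subsection{Kinematics}

We consider $\gamma^*(q)+N(p)\to\gamma(q')+N(p')$ to lowest order in
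$\aem=e^2/4\pi$, assuming Lorentz, gauge, parity, and time-reversal invariance.
The states are normalized covariantly, and the current $J^\mu$ includes the
factor $e$. In the Breit frame of the nucleon we choose
\begin{equation}
p=(E,-\tfrac12Q\hat x)\,,\qquad p'=(E,\tfrac12Q\hat x)\,,\qquad
n=(1,\hat z)/E\,,\qquad E=M\sqrt{1+\tau}\,.
\end{equation}
With $\Delta=p'-p$ it follows that $n^2=n\cdot\Delta=0$ and
$n\cdot p=n\cdot p'=1$. Spins refer to the rest frames reached by boosts along
$\hat x$. The photon momenta are
\begin{equation}\label{eq:line}
q'=M\nu\,n\,,\qquad q=\Delta+M\nu\,n\,.
\end{equation}
For every $\nu$ we then have $q'^2=0$, $q^2=t=-Q^2$, $s=M^2+2M\nu$, and
$u=M^2-2M\nu$. Thus $\nu$ is the equivalent photon energy, the inelastic threshold
is $\nu_0$ for all $Q^2$, and all momenta are real for real $\nu$.

For the real photon we take the linear polarizations $\epsilon_x=(0,\hat x)$ and
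$\epsilon_y=(0,\hat y)$. For the virtual photon we take the vector $n$ itself,
which satisfies $n\cdot q=0$. This defines two amplitudes, $i=x,y$,
\begin{equation}\label{eq:T}
\mathcal T_i(\nu)=i\int d^4r\;e^{iM\nu\,n\cdot r}\,\theta(r^0)\,
\langle p'|[\epsilon_i\cdot J(r),\,n\cdot J(0)]|p\rangle+\text{contact terms}\,,
\end{equation}
which are $2\times2$ matrices in the nucleon spin.

\subsection{Generalized polarizabilities}
\label{sec:II.2}

We split $\mathcal T=\mathcal T^\text{B}+\mathcal T^\text{nB}$, with the Born term
built from the Dirac and Pauli vertices. By the low-energy theorem (Guichon
\emph{et al.}, 1995), $\mathcal T^\text{nB}$ is regular at $q'=0$ and starts with a
term linear in the field strength of the real photon. Let this photon have the
Breit-frame energy $\omega'$ and field directions $\hat E$ and
$\hat B=\hat q'\times\hat E$, and let $a^\mu$ be the polarization of the virtual
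photon. Current conservation and parity allow for ten structures, and time
reversal leaves six (Drechsel \emph{et al.}, 1998). In the Breit frame they read
\begin{align}
\mathcal T^\text{nB}&=-8\pi M\sqrt{1+2\tau}\;\omega'Q\,
(a^0\rho-\vec a\cdot\vec j\,)+\mathcal O(\omega'^2)\,,\nonumber\\
\rho&=\alpha_{E1}\hat E_x+i\gamma_B^\perp(\hat B_y\sigma_y+\hat B_z\sigma_z)
+i\gamma_B^\parallel\hat B_x\sigma_x\,,\label{eq:LEX}\\
\vec j&=\beta_{M1}\,\hat B\times\hat x
+i\gamma_E^\perp\hat E_x\,\vec\sigma\times\hat x
+i\gamma_E^\parallel\sigma_x\,\hat x\times\hat E\,,\nonumber
\end{align}
with six real functions of $Q^2$; see L'vov \emph{et al.} (2001) for this picture
of the scalar GPs. The functions $\alpha_{E1}$ and $\beta_{M1}$ have their standard
normalization, which is defined in the rest frame of the final nucleon. The boost
to that frame leaves the spins unchanged and replaces $Q$ by
$|\vec q\,|=Q\sqrt{1+\tau}$ in the two scalar terms. The factor $2M\sqrt{1+2\tau}$
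is the value of $2\sqrt{p^0p'^0}$ there, which is divided out by convention. This
agrees with Eqs.~(31) and (32) of Danilkin \emph{et al.} (2026).

We abbreviate
\begin{equation}
\Sigma=\alpha_{E1}+\beta_{M1}\,,\quad
\gamma_\perp=\gamma_E^\perp+\gamma_B^\perp\,,\quad
\gamma_\parallel=\gamma_E^\parallel+\gamma_B^\parallel\,,\quad
\eta=\frac{\sqrt{1+2\tau}}{1+\tau}=1+\mathcal O(\tau^2)\,.
\end{equation}
The amplitudes of Eq.~(\ref{eq:T}) have $a=n$, $\omega'=\nu/\sqrt{1+\tau}$, and
$(\hat E,\hat B)=(\hat x,\hat y)$ or $(\hat y,-\hat x)$. Therefore
\begin{equation}\label{eq:Pi}
\mathcal T_i^\text{nB}=-8\pi Q\nu\,\Pi_i+\mathcal O(\nu^2)\,,\qquad
\Pi_x=\eta\,(\Sigma+i\gamma_\perp\sigma_y)\,,\qquad
\Pi_y=-i\eta\,\gamma_\parallel\sigma_x\,.
\end{equation}

Let us connect these quantities with the unpolarized experiment. To leading order
it measures the interference of Eq.~(\ref{eq:LEX}) with soft bremsstrahlung, whose
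amplitude is proportional to the elastic current
$2M(G_E,\,i\sqrt\tau\,G_M\,\vec\sigma\times\hat x)$. For leptons in the $xz$ plane
and a virtual photon polarization parameter $\varepsilon$, the relevant components
of the lepton tensor are in the ratio
$L^{00}:L^{zz}:L^{yy}:L^{0z}=2\varepsilon:(1+\varepsilon):(1-\varepsilon):
\sqrt{2\varepsilon(1+\varepsilon)}$. The spin trace of the interference is then
proportional to
\begin{equation}
\hat E_x\big(\varepsilon\,G_E\alpha_{E1}+\sqrt\tau\,G_M\gamma_E^\perp\big)
+\tfrac12\sqrt{2\varepsilon(1+\varepsilon)}\;
\hat B_y\big(G_E\beta_{M1}+\sqrt\tau\,G_M\gamma_B^\perp\big)\,.
\end{equation}
The two brackets are proportional to the structure functions
$\varepsilon P_{LL}-P_{TT}$ and $P_{LT}$ (Guichon and Vanderhaeghen, 1998). The
factors are fixed by the standard coefficients of $\alpha_{E1}$ and $\beta_{M1}$
in these functions, and we obtain
\begin{equation}\label{eq:PLL}
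P_{LL}=\frac{4M}{\aem}G_E\alpha_{E1}\,,\quad
P_{TT}=-\frac{4M}{\aem}\sqrt\tau\,G_M\gamma_E^\perp\,,\quad
P_{LT}=-\frac{2M\sqrt{1+\tau}}{\aem}
\big(G_E\beta_{M1}+\sqrt\tau\,G_M\gamma_B^\perp\big)\,.
\end{equation}
Comparing with the multipole form of $P_{TT}$ and $P_{LT}$ (Drechsel and Walcher,
2008), we also find
\begin{equation}\label{eq:gperp}
\sqrt\tau\,\gamma_\perp=\tfrac32\aem\Big[P^{(L1,L1)1}
-(1+\tau)\big(P^{(M1,M1)1}+2\sqrt2\,M\tau\,P^{(L1,M2)1}\big)\Big]\,.
\end{equation}
An independent check is provided by Gorchtein \emph{et al.} (2010), who use the
same current component but a real photon moving in the opposite direction. This
reverses $\hat B$, and their function $A$ is indeed proportional to
$\alpha_{E1}-\beta_{M1}+\sqrt\tau(\gamma_E^\perp-\gamma_B^\perp)$.

\subsection{Dispersion relations}
\label{sec:II.3}

Besides the symmetries, the low-energy theorem, and unitarity, we assume that at
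fixed $Q^2$
\begin{itemize}
\item[(I)] $\mathcal T_i(\nu)$ is analytic except for the nucleon pole at $\nu=0$
and the cuts on the real axis for $|\nu|\ge\nu_0$,
\item[(II)] $\mathcal T_i(\nu)/\nu\to0$ for $|\nu|\to\infty$.
\end{itemize}
Property (I) rests on the argument of Gell-Mann \emph{et al.} (1954) for forward
scattering. The retarded commutator in Eq.~(\ref{eq:T}) has its support in the
forward light cone, where $n\cdot r\ge0$, and $\nu$ appears only in the
exponential. Property (II) corresponds to the condition $f(\nu)/\nu^2\to0$ on the
forward amplitude, which is needed for Eq.~(\ref{eq:baldin}). A Regge pole with
trajectory $\alpha_R(t)$ gives $\mathcal T_i\sim\nu^{\alpha_R-1}$ with
$\alpha_R\lesssim1.1$, whereas a violation of (II) would take the exchange of
spin 2 or more.

The Born term is
\begin{equation}
\mathcal T_i^\text{B}=-\frac{e^2}{2M\nu}\,\bar u(p')\Big[
\Gamma_i\,(\slashed p'+\slashed q'+M)\,\Gamma_n
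-\Gamma_n\,(\slashed p-\slashed q'+M)\,\Gamma_i\Big]u(p)\,,
\end{equation}
where $\Gamma_n=\slashed n\,(F_D-F_P\slashed\Delta/2M)$ contains the Dirac and
Pauli form factors at $Q^2$, and
$\Gamma_i=\slashed\epsilon_i\,(e_N+\kappa_N\nu\slashed n/2)$ the charge and the
anomalous magnetic moment. Because $\slashed n\Gamma_n=\Gamma_n\slashed n=0$, the
terms $\slashed q'$ drop out of the propagators. Hence $\mathcal T_i^\text{B}$
consists of a term in $1/\nu$ and a constant, and has no term linear in $\nu$. It
follows that $\mathcal T_i^\text{nB}/\nu$ is analytic in the cut plane and
vanishes at infinity.

For $\nu>\nu_0$, consider the space of hadronic states $X$ with four-momentum
$p'+M\nu n$, with the scalar product given by the positive measure
$\frac12\sum_X(2\pi)^4\delta^4(p_X-p'-M\nu n)$. The matrix elements
\begin{equation}
U_i=\langle X|\epsilon_i\cdot J(0)|p',s'\rangle\,,\qquad
V=\langle X|n\cdot J(0)|p,s\rangle
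\end{equation}
define linear maps from the nucleon spin space to this space. The first describes
the absorption of a real photon and the second that of a photon with virtuality
$Q^2$, both in physical kinematics. Let $\bar U_i$ and $\bar V$ be the same maps
with $p$ and $p'$ interchanged. Inserting a complete set of states in the
commutator, we find that the discontinuity of $\mathcal T_i$, divided by $2i$, is
$U_i^\dagger V$ at $\nu$ and $-\bar V^\dagger\bar U_i$ at $-\nu$. Terms in which a
current creates hadrons from the vacuum are absent, because $q^2<0$ and $q'^2=0$.
Cauchy's theorem for $\mathcal T_i^\text{nB}/\nu$ at $\nu=0$ now yields
\begin{equation}\label{eq:DR}
\Pi_i=-\frac{1}{8\pi^2Q}\int_{\nu_0}^\infty\frac{d\nu}{\nu^2}
\big(U_i^\dagger V-\bar V^\dagger\bar U_i\big)\,.
\end{equation}

A rotation by $\pi$ about $\hat z$ interchanges $p$ and $p'$, keeps $n$, and
reverses $\epsilon_i$. Therefore
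\begin{equation}\label{eq:cross}
\bar V^\dagger\bar U_i=-\sigma_z\,(U_i^\dagger V)^\dagger\,\sigma_z\,,
\end{equation}
and the trace of Eq.~(\ref{eq:DR}) takes the form
\begin{equation}\label{eq:SR}
\eta\,\Sigma(Q^2)=-\frac{1}{8\pi^2Q}\int_{\nu_0}^\infty\frac{d\nu}{\nu^2}\,
\text{Re}\,\tr\,U_x^\dagger V\,.
\end{equation}

\section{Sum rules and bounds}
\label{sec:III}

\subsection{Absorption cross sections}

In the rest frames of the initial and final nucleon, the vector $n$ points along
$\hat n_\text{in}=(\sin\chi,0,\cos\chi)$ and
$\hat n_\text{out}=(-\sin\chi,0,\cos\chi)$, respectively, with
$\tan\chi=\sqrt\tau$. Up to gauge terms proportional to $n$, the two polarization
vectors form a right-handed orthonormal triad with either direction. The four spin
states of real photon and nucleon have different angular momenta about this axis,
and so the absorption is diagonal in them. By parity it is described by two cross
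sections, $\sigma_{1/2}$ and $\sigma_{3/2}$. With
$\sigma_T=\frac12(\sigma_{1/2}+\sigma_{3/2})$ and
$\sigma_{TT}=\frac12(\sigma_{1/2}-\sigma_{3/2})$ we have, for linear polarization,
\begin{equation}\label{eq:UU}
U_x^\dagger U_x=U_y^\dagger U_y=2M\nu\,\sigma_T\,,\qquad
U_x^\dagger U_y=2M\nu\,i\sigma_{TT}\;\vec\sigma\cdot\hat n_\text{out}\,.
\end{equation}
The same holds for $\bar U_i$ with $\hat n_\text{in}$.

For the virtual photon we contract the spin-averaged hadronic tensor,
$W^{\mu\nu}=-g^{\mu\nu}F_1+p^\mu p^\nu F_2/(p\cdot q)$ plus terms with $q^\mu$ or
$q^\nu$, with $n_\mu n_\nu$. Since $n^2=n\cdot q=0$, only $F_2$ survives. With
$p\cdot q=M\nu/(1-x_B)$ the result is
\begin{equation}\label{eq:VV}
\tfrac12\tr V^\dagger V=\tfrac12\tr\bar V^\dagger\bar V
=2\pi e^2\,\frac{F_2}{p\cdot q}=\frac{2Q^2}{M\nu}\,\tilde\sigma\,.
\end{equation}

As a check of sign and normalization, we note that current conservation,
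$q\cdot J=0$, gives $V\to-(Q/M\nu)\,U_x$ for $Q\to0$. Then
$U_x^\dagger V\to-2Q\sigma_T$, and Eq.~(\ref{eq:SR}) reduces to
Eq.~(\ref{eq:baldin}).

\subsection{Bounds on the generalized polarizabilities}
\label{sec:III.2}

We first quantize the spins along $\hat n_\text{in}$ and $\hat n_\text{out}$, which
is the rotation of Melosh (1974) to light-front helicities. This replaces $\Pi_i$
by $D\,\Pi_iD$ with $D=e^{-i\chi\sigma_y/2}$, and $\vec\sigma\cdot\hat n$ in
Eq.~(\ref{eq:UU}) by $\sigma_z$, for both $U_i$ and $\bar U_i$. From
Eq.~(\ref{eq:Pi}) we obtain $D\,\Pi_xD=G_0+iG_1\sigma_y$ and
$D\,\Pi_yD=iG_2\sigma_x$, with
\begin{equation}\label{eq:G}
G_0=\eta\,\frac{\Sigma+\sqrt\tau\,\gamma_\perp}{\sqrt{1+\tau}}\,,\qquad
G_1=\eta\,\frac{\gamma_\perp-\sqrt\tau\,\Sigma}{\sqrt{1+\tau}}\,,\qquad
G_2=-\eta\,\gamma_\parallel\,.
\end{equation}

Let $c_0$, $c_1$, $c_2$ be real numbers, and set $C_x=c_0+ic_1\sigma_y$ and
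$C_y=ic_2\sigma_x$. We multiply Eq.~(\ref{eq:DR}), taken in the new basis, by
$C_i^\dagger$, sum over $i$, and take half the trace. In terms of the scalar
product $\langle A,A'\rangle=\frac12\tr A^\dagger A'$ this gives
\begin{equation}\label{eq:scalarproduct}
\sum_kc_kG_k=-\frac{1}{8\pi^2Q}\int_{\nu_0}^\infty\frac{d\nu}{\nu^2}
\Big[\Big\langle\sum_iU_iC_i\,,V\Big\rangle
-\Big\langle\bar V,\sum_i\bar U_iC_i^\dagger\Big\rangle\Big]\,.
\end{equation}
Using $\frac12\tr(C_x^\dagger\,i\sigma_z\,C_y)=-c_1c_2$ and Eq.~(\ref{eq:UU}), we
find $\|\sum_iU_iC_i\|^2=2M\nu\,\sigma_c$, where
\begin{equation}
\sigma_c=(c_0^2+c_1^2+c_2^2)\,\sigma_T-2c_1c_2\,\sigma_{TT}
=c_0^2\,\sigma_T+\tfrac12(c_1-c_2)^2\sigma_{1/2}+\tfrac12(c_1+c_2)^2\sigma_{3/2}\,.
\end{equation}
The vector $\sum_i\bar U_iC_i^\dagger$ has the same norm, because
$C_i\to C_i^\dagger$ only reverses the signs of $c_1$ and $c_2$. By
Eq.~(\ref{eq:VV}) and the Schwarz inequality, each scalar product in
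Eq.~(\ref{eq:scalarproduct}) is at most $2Q\sqrt{\sigma_c\tilde\sigma}$ in absolute
value. We thus arrive at our general result: for all real $c_k$ and all $Q^2>0$,
\begin{equation}\label{eq:master}
\big|c_0G_0+c_1G_1+c_2G_2\big|\le\frac{1}{2\pi^2}\int_{\nu_0}^\infty
\frac{d\nu}{\nu^2}\sqrt{\sigma_c(\nu)\,\tilde\sigma(\nu,Q^2)}\,.
\end{equation}
The integral has the same energy weight as Baldin's, and it converges for cross
sections that grow like a power of $\nu$ smaller than one. We draw four
consequences.

\subsubsection{The sum of the scalar polarizabilities}

For $c_2=0$ we have $\sigma_c=(c_0^2+c_1^2)\sigma_T$. The choice
$(c_0,c_1)=(G_0,G_1)$ gives
\begin{equation}\label{eq:disc}
\eta\sqrt{\Sigma^2(Q^2)+\gamma_\perp^2(Q^2)}\;\le\;\mathcal R(Q^2)\;\le\;
\sqrt{\mathcal B_0\,\mathcal B(Q^2)}\,.
\end{equation}
This proves Eq.~(\ref{eq:main0}), whatever the values of the spin GPs. The second
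step in Eq.~(\ref{eq:disc}) is the Schwarz inequality for the integral over $\nu$,
with
\begin{equation}\label{eq:B}
\mathcal B(Q^2)=\frac{1}{2\pi^2}\int_{\nu_0}^\infty\frac{d\nu}{\nu^2}\,\tilde\sigma
=\frac{4M\aem}{Q^4}\int_0^{x_0}dx_B\,\frac{F_2(x_B,Q^2)}{1-x_B}\,,
\qquad x_0=\frac{Q^2}{Q^2+2M\nu_0}\,.
\end{equation}

\subsubsection{The helicity structure}

Let $\mathcal B_{1/2}$ and $\mathcal B_{3/2}$ be the integrals of
Eq.~(\ref{eq:baldin}) with $\sigma_T$ replaced by $\sigma_{1/2}$ and
$\sigma_{3/2}$. We apply the Schwarz inequality to the integral in
Eq.~(\ref{eq:master}) and choose $c_0=G_0/\mathcal B_0$,
$c_1-c_2=(G_1-G_2)/\mathcal B_{1/2}$, and $c_1+c_2=(G_1+G_2)/\mathcal B_{3/2}$.
The three combinations of GPs are then seen to lie in an ellipsoid,
\begin{equation}\label{eq:ellipsoid}
\frac{G_0^2}{\mathcal B_0}+\frac{(G_1-G_2)^2}{2\mathcal B_{1/2}}
+\frac{(G_1+G_2)^2}{2\mathcal B_{3/2}}\le\mathcal B(Q^2)\,.
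\end{equation}

\subsubsection{The unpolarized structure functions}

According to Eq.~(\ref{eq:PLL}),
\begin{equation}\label{eq:S}
\mathcal S\equiv P_{LL}-P_{TT}-\frac{2P_{LT}}{\sqrt{1+\tau}}
=\frac{4M}{\aem}\big(G_E\,\Sigma+\sqrt\tau\,G_M\,\gamma_\perp\big)\,.
\end{equation}
Equation~(\ref{eq:disc}) therefore implies an inequality that contains only
unpolarized observables,
\begin{equation}\label{eq:Sbound}
|\mathcal S|\le\frac{4M}{\aem\,\eta}\sqrt{G_E^2+\tau G_M^2}\;\mathcal R(Q^2)\,.
\end{equation}

\subsubsection{Contributions beyond one-pion production}

Equations~(\ref{eq:cross}), (\ref{eq:UU}), and (\ref{eq:VV}) hold for any class of
intermediate states that is invariant under Lorentz transformations and parity,
with the partial cross sections of that class. Let $\Sigma_{\pi N}$ be the
contribution to Eq.~(\ref{eq:SR}) of the $\pi N$ states below some maximum energy,
which is fixed by the pion production multipoles. Repeating the argument for all
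the other states, we obtain
\begin{equation}\label{eq:corridor}
\eta\,\big|\Sigma(Q^2)-\Sigma_{\pi N}(Q^2)\big|\le
\sqrt{\big[\mathcal B_0-\mathcal B_{\pi N}(0)\big]
\big[\mathcal B(Q^2)-\mathcal B_{\pi N}(Q^2)\big]}\,,
\end{equation}
where $\mathcal B_{\pi N}$ is the contribution of the same $\pi N$ states to
Eq.~(\ref{eq:B}). This confines $\Sigma$ from above and from below, without any
model for the multi-pion channels.

\subsection{Optimality}
\label{sec:III.3}

The first inequality of Eq.~(\ref{eq:disc}) can not be sharpened on the basis of
Eq.~(\ref{eq:DR}) and the functions $\sigma_T(\nu)$ and $F_2(x_B,Q^2)$ at the given
$Q^2$. To show this, we ascribe the absorption at each energy to one doublet with
$J^P=\frac12^-$ and work in its rest frame. The real photon excites the doublet by
an electric dipole transition, $U_x\propto\vec\sigma\cdot\hat e$, with $\hat e$ a
unit vector in the $xz$ plane. The vector $n$ is light-like and orthogonal to $q$.
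It is therefore proportional to the sum of the unit longitudinal polarization
vector and a unit transverse vector $\hat t$ in the same plane. Hence
\begin{equation}
V=\vec\sigma\cdot(v_L\,\hat q+v_T\,\hat t\,)\,,
\end{equation}
where the real numbers $v_L$ and $v_T$ are proportional to the independent
multipoles $S_{0+}$ and $E_{0+}$. Equation~(\ref{eq:VV}) fixes only
$v_L^2+v_T^2$. All boosts lie in the $xz$ plane, so that the Wigner rotations
leading back to the Breit frame are about $\hat y$. As a result,
\begin{equation}
U_x^\dagger V=-2Q\sqrt{\sigma_T\tilde\sigma}\;e^{i\varphi\sigma_y}\,,
\end{equation}
and the angle $\varphi$ can be given any value by the direction of $(v_L,v_T)$.
Equation~(\ref{eq:cross}) yields $\bar V^\dagger\bar U_x=-U_x^\dagger V$. If we
choose the same $\varphi$ at all energies, Eq.~(\ref{eq:DR}) gives
$\eta(\Sigma+i\gamma_\perp)=\mathcal R\,e^{i\varphi}$. Every point on the boundary
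of the disc is thus reached by some set of transition amplitudes with the
prescribed inclusive cross sections. Further dynamical information can of course
reduce the allowed region, as in Eq.~(\ref{eq:corridor}).

Furthermore, no linear combination of the GPs outside the span of $\Sigma$,
$\gamma_\perp$, and $\gamma_\parallel$ is bounded under our assumptions. Consider
the tree amplitudes of the local interactions
\begin{equation}\label{eq:contact}
F_{\mu\nu}F^{\mu\nu}\,\bar NN\,,\qquad
F_{\mu\nu}\tilde F^{\mu\nu}\,\bar Ni\gamma_5N\,,\qquad
(\partial^\lambda F_{\lambda\mu})\tilde F^{\mu\nu}\,\bar N\gamma_\nu\gamma_5N\,.
\end{equation}
They respect all the symmetries and have no absorptive part. They also do not
contribute to $\mathcal T_i$. Indeed, the field tensors of the virtual and the real
photon are proportional to $\Delta\wedge n$ and $n\wedge\epsilon_i$, and both
contractions of these tensors vanish. In the third term,
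$\partial^\lambda F_{\lambda\mu}$ is zero for the real photon and proportional to
$Q^2n_\mu$ for the virtual one, and $n_\mu$ annihilates the dual of
$n\wedge\epsilon_i$. On the other hand, the first term shifts only
$\alpha_{E1}-\beta_{M1}$, and the second only
$\gamma_E^\parallel-\gamma_B^\parallel$. The third contains
$(\vec\nabla\cdot\vec E)\,\vec\sigma\cdot\vec B$ and shifts
$\gamma_E^\perp-\gamma_B^\perp$. At any $Q^2>0$ the three differences can therefore
be changed at will.

\subsection{The polarizability radius}

All members of Eq.~(\ref{eq:disc}) are equal at $Q^2=0$, and so the inequality
carries over to the slopes. We denote $d/dQ^2$ at $Q^2=0$ by a prime and assume
that $\mathcal B'$ exists. The sum rule of Pascalutsa and Vanderhaeghen (2015)
reads $\delta_{LT}=-\gamma_{E1E1}+3M\aem[P'^{(M1,M1)1}-P'^{(L1,L1)1}]$, with
$\delta_{LT}$ the longitudinal-transverse polarizability of inclusive scattering.
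Together with $P^{(L1,M2)1}(0)=-\sqrt2\,\gamma_{E1M2}/(3\aem)$, it turns
Eq.~(\ref{eq:gperp}) into
\begin{equation}
\gamma_\perp=\bar\gamma\,Q+\mathcal O(Q^3)\,,\qquad
\bar\gamma=\gamma_{E1M2}-\gamma_{E1E1}-\delta_{LT}\,.
\end{equation}
The terms of order $Q^2$ in the square of Eq.~(\ref{eq:disc}) then give
\begin{equation}\label{eq:slope}
2\,(\alpha_{E1}'+\beta_{M1}')+\frac{\bar\gamma^2}{\mathcal B_0}\le\mathcal B'\,,
\qquad\text{that is,}\qquad
\langle r^2\rangle_\Sigma\ge\tfrac12\langle r^2\rangle_{\mathcal B}
+\frac{3\bar\gamma^2}{\mathcal B_0^2}\,,
\end{equation}
where $\langle r^2\rangle_\Sigma=-6\Sigma'/\mathcal B_0$ and
$\langle r^2\rangle_{\mathcal B}=-6\mathcal B'/\mathcal B_0$. The sum rule of
Lensky \emph{et al.} (2018) for $\alpha_{E1}'+\beta_{M1}'$ and the moment of $F_2$,
their Eq.~(45), contains a constant $b_{19,0}$ that is inaccessible to real Compton
scattering and VCS. Equation~(\ref{eq:slope}) contains no such constant and can be
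tested.

\subsection{The pion cloud}

Heavy baryon ChPT at $\mathcal O(p^3)$ provides a check of the formalism. In the
limit $M\to\infty$ the absorption is due to charged pions with momentum $\vec k$
and energy $\nu$. Up to a constant, the transition current is
\begin{equation}
J^0=\frac{\vec\sigma\cdot\vec k}{\nu}-\nu\,\vec\sigma\cdot\vec\psi(\vec k-\vec q\,)\,,
\qquad
\vec J=\vec\sigma-(2\vec k-\vec q\,)\;\vec\sigma\cdot\vec\psi(\vec k-\vec q\,)\,,
\end{equation}
with $\vec\psi(\vec l\,)=f\,\vec l$ and $f=1/(\vec l^{\,2}+1)$, in units of
$m_\pi=1$. We introduce $\vec l=\vec k-\nu\hat z$, which covers the half space
$l_z<0$ and satisfies $1/f=2\nu|l_z|$ and $d^3k/\nu=d^3l/|l_z|$. For the real
photon we find $J_x=\vec\sigma\cdot\partial\vec\psi/f$, with
$\partial=\partial/\partial l_x$. For the virtual photon,
$J^0-J_z=2|l_z|Q\,\vec\sigma\cdot\delta\vec\psi$, with
\begin{equation}
\delta\vec\psi=\frac{\vec\psi(\vec l\,)-\vec\psi(\vec l-Q\hat x)}{Q}
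=\partial\vec\psi-\frac Q2\,\partial^2\vec\psi+\frac{Q^2}{6}\,\partial^3\vec\psi+\dots
\end{equation}
Equations~(\ref{eq:DR}) and (\ref{eq:B}) become
\begin{equation}
\Sigma=\mathcal B_0\,\big[\partial\vec\psi\cdot\delta\vec\psi\,\big]\,,\qquad
\gamma_\perp=\mathcal B_0\,\big[(\partial\vec\psi\times\delta\vec\psi)_y\big]\,,\qquad
\mathcal B=\mathcal B_0\,\big[(\delta\vec\psi)^2\big]\,,
\end{equation}
where the square bracket denotes $\int_{l_z<0}d^3l\;l_z^2f\cdots$, normalized to
$[(\partial\vec\psi)^2]=1$. The required integrals are beta functions,
\begin{align}
\big[(\partial\vec\psi)^2\big]&=\big[f^2-4l_x^2f^4\big]=1\,,\nonumber\\
\big[\partial\vec\psi\cdot\partial^3\vec\psi\big]
&=\big[-6f^3+12l_x^2f^4+48l_x^2f^5-96l_x^4f^6\big]=-\tfrac{36}{55}\,,\nonumber\\
\big[(\partial^2\vec\psi)^2\big]
&=\big[4f^3-4f^4+32l_x^2f^5-64l_x^4f^6\big]=\tfrac{31}{55}\,,\\
\big[(\partial\vec\psi\times\partial^2\vec\psi)_y\big]
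&=\big[2l_zf^3\big]=-\tfrac{16}{11\pi}\,.\nonumber
\end{align}
Restoring the pion mass, we obtain
\begin{equation}\label{eq:chpt}
\frac{\Sigma'}{\mathcal B_0}=-\frac{6}{55\,m_\pi^2}\,,\qquad
\frac{\bar\gamma}{\mathcal B_0}=\frac{8}{11\pi m_\pi}\,,\qquad
\frac{\mathcal B'}{\mathcal B_0}=-\frac{17}{220\,m_\pi^2}\,.
\end{equation}

The first two numbers can be compared with the loop calculations. Hemmert
\emph{et al.} (1997) found $\alpha_{E1}=10\beta_{M1}$,
$\alpha_{E1}'/\alpha_{E1}=-7/(50m_\pi^2)$, and
$\beta_{M1}'/\beta_{M1}=1/(5m_\pi^2)$, which combine to exactly the first number.
In units of $\aem g_A^2/(96\pi^2f_\pi^2m_\pi^2)$, the leading loops give
$\gamma_{E1E1}=-5$, $\gamma_{E1M2}=1$, $\delta_{LT}=2$, and
$\mathcal B_0=11\pi m_\pi/2$ (Hemmert \emph{et al.}, 1998; Kao \emph{et al.},
2003). This reproduces the second number, including its sign. Finally,
Eq.~(\ref{eq:slope}) is fulfilled in the form $-0.165\le-0.077$, in units of
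$\mathcal B_0/m_\pi^2$.

\section{Experiments and data analysis}
\label{sec:IV}

The numbers in this section follow from published values by elementary
arithmetic. They use only the weaker form of Eq.~(\ref{eq:disc}) and carry the
errors of the input. All polarizabilities are in units of $10^{-4}$~fm$^3$.

\subsection{Inclusive data for the proton}

We take $\mathcal B_0=14.0\pm0.2$ (Gryniuk \emph{et al.}, 2015). The inelastic
moments $m_k=\int_0^{x_0}x_B^{k-2}F_2\,dx_B$ are obtained from Table~I of Armstrong
\emph{et al.} (2001) by subtracting the elastic column. From
$1/(1-x_B)=1+x_B+x_B^2/(1-x_B)$ and $m_3^2\le m_2m_4$ it follows that
\begin{equation}\label{eq:I}
\mathcal B(Q^2)\le\frac{4M\aem}{Q^4}\,I\,,\qquad
I=m_2+\sqrt{m_2m_4}+\frac{m_4}{1-x_0}\,,
\end{equation}
where we use $2M\nu_0=0.272$~GeV$^2$. The results are listed in
Table~\ref{tab:bounds}. The quoted error of the full moments is below 5\%. To
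indicate its largest effect, we assign 5\% of the full second moment to the
inelastic part alone and scale $I$ up in proportion.

\begin{table}[h]
\begin{tabular}{c|ccc|c|c}
\hline
$Q^2$ [GeV$^2$] & $m_2$ & $m_4$ & $I$ & limit on $\mathcal B$ &
limit on $|\alpha_{E1}+\beta_{M1}|$\\
\hline
0.15 & 0.060 & 0.002 & 0.074 & 6.9 & 9.9 (12.2)\\
0.20 & 0.080 & 0.004 & 0.105 & 5.5 & 8.8 (10.3)\\
0.33 & -- & -- & 0.164 & 3.2 & 6.7 (7.3)\\
0.45 & 0.130 & 0.012 & 0.201 & 2.1 & 5.4 (5.8)\\
0.55 & 0.146 & 0.015 & 0.238 & 1.7 & 4.9 (5.1)\\
0.85 & 0.175 & 0.019 & 0.311 & 0.91 & 3.6 (3.8)\\
\hline
\end{tabular}
\caption{Upper limits for the proton from Eqs.~(\ref{eq:disc}) and (\ref{eq:I}).
The values in parentheses include the error of the moments as described in the
text. At $Q^2=0.33$~GeV$^2$, $I$ is interpolated linearly in $\ln Q^2$.}
\label{tab:bounds}
\end{table}

\subsection{VCS data at $Q^2=0.33$~GeV$^2$}

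The standard dipole form factors reproduce the elastic moments of Armstrong
\emph{et al.} (2001) at 0.20 and 0.45~GeV$^2$ to better than 1\%. At
$Q^2=0.33$~GeV$^2$ they give $G_E^2+\tau G_M^2=0.376$, and Eq.~(\ref{eq:Sbound})
becomes
\begin{equation}\label{eq:Snum}
|\mathcal S|\le27.5\;(30)~\text{GeV}^{-2}\,.
\end{equation}
The MAMI experiments determined the pair $(P_{LL}-P_{TT}/\varepsilon,\,P_{LT})$.
In units of GeV$^{-2}$, Roche \emph{et al.} (2000) found
$(23.7\pm2.2\pm4.3,\,-5.0\pm0.8\pm1.8)$ at $\varepsilon=0.62$, and Janssens
\emph{et al.} (2008) found $(27.1\pm1.9\pm3.0,\,-8.0\pm0.7\pm2.2)$ at
$\varepsilon=0.645$. Adding all errors in quadrature and neglecting correlations,
we obtain
\begin{equation}
\mathcal S=(33\pm6)~\text{GeV}^{-2}+0.61\,P_{TT}\qquad\text{and}\qquad
\mathcal S=(42\pm6)~\text{GeV}^{-2}+0.55\,P_{TT}\,,
\end{equation}
respectively. The other form factor sets considered by Janssens \emph{et al.} move
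the value 42 between 38 and 48.

The function $P_{TT}$ was not separated in these experiments, but it is expected to
be small. For $P_{TT}=0$ the two results lie above Eq.~(\ref{eq:Snum}) by about 1
and 2.4 standard deviations. This is a tension and does not exclude the data.
However, the central values would require $P_{TT}\lesssim-10$ and
$-27$~GeV$^{-2}$, respectively. With a small $P_{TT}$ they can not be reproduced by
any dynamics that respects (I), (II), and the inclusive data.

\subsection{The asymptotic contributions}

In the dispersive analyses, the sum of the two asymptotic terms stands for the
intermediate states left out of the $\pi N$ integral (Pasquini \emph{et al.}, 2001;
Danilkin \emph{et al.}, 2026). We therefore identify
$\alpha_{E1}^\text{as}+\beta_{M1}^\text{as}$ with $\Sigma-\Sigma_{\pi N}$. The
values of Gorchtein \emph{et al.} (2010) at the real photon point correspond to
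$\alpha_{E1}^\text{as}(0)=9.87$ and $\beta_{M1}^\text{as}(0)=-7.49$, so that
$\mathcal B_0-\mathcal B_{\pi N}(0)\approx2.4$. Even if we drop
$\mathcal B_{\pi N}(Q^2)$ in Eq.~(\ref{eq:corridor}), we find
\begin{equation}\label{eq:asnum}
|\alpha_{E1}^\text{as}+\beta_{M1}^\text{as}|\le2.8\;(3.0)\qquad
\text{at }Q^2=0.33~\text{GeV}^2\,.
\end{equation}
This limit depends neither on $P_{TT}$ nor on the errors of the VCS data.

With the above normalizations, the dipole masses $\Lambda_\alpha=1.79$~GeV and
$\Lambda_\beta=0.63$~GeV displayed by Drechsel and Walcher (2008) give
$8.1-2.2=5.9$. The parameterization ``GP~II'' of Gorchtein \emph{et al.} (2010),
which adds a Gaussian to the electric term in order to describe the MAMI data,
gives $3.5+3.4-1.4=5.5$. Both exceed Eq.~(\ref{eq:asnum}) by about a factor of two.
The smooth version ``GP~I'', with $\Lambda_\alpha=0.7$~GeV and
$\Lambda_\beta=0.5$~GeV, gives 2.1 and passes the test. More generally, the two
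dipole masses are no longer independent. For $\Lambda_\beta=0.5$~GeV,
Eq.~(\ref{eq:asnum}) requires $\Lambda_\alpha\lesssim0.8$~GeV.

\section{Conclusion}
\label{sec:V}

We have extended Baldin's sum rule to virtual Compton scattering in the form of an
inequality that holds at every $Q^2$, for proton and neutron alike. Under the
assumptions of section~\ref{sec:II.3}, inclusive cross sections bound exactly three
independent combinations of the six GPs. The bound on $\alpha_{E1}+\beta_{M1}$ is
optimal for the given input. Already a crude evaluation conflicts with the
parameterizations that attribute the MAMI enhancement to states beyond one-pion
production. A large local rise of $\alpha_{E1}(Q^2)$ must either be present in the
pion production amplitudes or be compensated by a drop of $\beta_{M1}(Q^2)$.

Three tasks remain:
\begin{itemize}
\item
We have not decided whether the smaller enhancement found by Li \emph{et al.}
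(2022) is allowed. This requires a numerical evaluation of $\Sigma_{\pi N}$ and
$\mathcal B_{\pi N}$ in Eq.~(\ref{eq:corridor}) from the existing multipoles. The
resulting band will be narrower than Eq.~(\ref{eq:asnum}), and it can be imposed on
the subtraction constant of Danilkin \emph{et al.} (2026).
\item
A measurement at $\varepsilon$ close to 1 determines $\mathcal S$ without a
separation of $P_{TT}$. It would test Eq.~(\ref{eq:Sbound}) directly, and with it
the high-energy condition (II).
\item
The difference $\alpha_{E1}-\beta_{M1}$ and two spin GPs are not constrained by our
argument. As shown by Eq.~(\ref{eq:contact}), they need separate information on
scalar, pseudoscalar, and axial-vector exchange in the $t$ channel.
\end{itemize}

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=0pt}
\item Armstrong, C.~S., R.~Ent, C.~E.~Keppel, S.~Liuti, G.~Niculescu, and
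I.~Niculescu, 2001, Phys. Rev. D \textbf{63}, 094008, hep-ph/0104055.
\item Baldin, A.~M., 1960, Nucl. Phys. \textbf{18}, 310.
\item Beri\v{c}i\v{c}, J., \emph{et al.}, 2019, Phys. Rev. Lett. \textbf{123}, 192302.
\item Danilkin, I., B.~Pasquini, M.~Ronchi, and M.~Vanderhaeghen, 2026,
arXiv:2603.09831.
\item De R\'ujula, A., J.~M.~Kaplan, and E.~de Rafael, 1971, Nucl. Phys. B
\textbf{35}, 365.
\item Drechsel, D., G.~Kn\"ochlein, A.~Yu.~Korchin, A.~Metz, and S.~Scherer, 1998,
Phys. Rev. C \textbf{57}, 941.
\item Drechsel, D., B.~Pasquini, and M.~Vanderhaeghen, 2003, Phys. Rep.
\textbf{378}, 99.
\item Drechsel, D., and Th.~Walcher, 2008, Rev. Mod. Phys. \textbf{80}, 731,
arXiv:0711.3396.
\item Drell, S.~D., and T.-M.~Yan, 1970, Phys. Rev. Lett. \textbf{24}, 181.
\item Gell-Mann, M., M.~L.~Goldberger, and W.~E.~Thirring, 1954, Phys. Rev.
\textbf{95}, 1612.
\item Gorchtein, M., C.~Lorc\'e, B.~Pasquini, and M.~Vanderhaeghen, 2010,
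Phys. Rev. Lett. \textbf{104}, 112001, arXiv:0911.2882.
\item Gryniuk, O., F.~Hagelstein, and V.~Pascalutsa, 2015, Phys. Rev. D
\textbf{92}, 074031.
\item Guichon, P.~A.~M., G.~Q.~Liu, and A.~W.~Thomas, 1995, Nucl. Phys. A
\textbf{591}, 606.
\item Guichon, P.~A.~M., and M.~Vanderhaeghen, 1998, Prog. Part. Nucl. Phys.
\textbf{41}, 125.
\item Hemmert, T.~R., B.~R.~Holstein, G.~Kn\"ochlein, and S.~Scherer, 1997,
Phys. Rev. D \textbf{55}, 2630.
\item Hemmert, T.~R., B.~R.~Holstein, J.~Kambor, and G.~Kn\"ochlein, 1998,
Phys. Rev. D \textbf{57}, 5746.
\item Janssens, P., \emph{et al.}, 2008, Eur. Phys. J. A \textbf{37}, 1,
arXiv:0803.0911.
\item Kao, C.-W., T.~Spitzenberg, and M.~Vanderhaeghen, 2003, Phys. Rev. D
\textbf{67}, 016001.
\item Lensky, V., F.~Hagelstein, V.~Pascalutsa, and M.~Vanderhaeghen, 2018,
Phys. Rev. D \textbf{97}, 074012, arXiv:1712.03886.
\item Li, R., \emph{et al.}, 2022, Nature \textbf{611}, 265, arXiv:2210.11461.
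\item L'vov, A.~I., S.~Scherer, B.~Pasquini, C.~Unkmeir, and D.~Drechsel, 2001,
Phys. Rev. C \textbf{64}, 015203.
\item Melosh, H.~J., 1974, Phys. Rev. D \textbf{9}, 1095.
\item Pascalutsa, V., and M.~Vanderhaeghen, 2015, Phys. Rev. D \textbf{91}, 051503.
\item Pasquini, B., M.~Gorchtein, D.~Drechsel, A.~Metz, and M.~Vanderhaeghen, 2001,
Eur. Phys. J. A \textbf{11}, 185.
\item Pire, B., J.~Soffer, and O.~Teryaev, 1999, Eur. Phys. J. C \textbf{8}, 103.
\item Roche, J., \emph{et al.}, 2000, Phys. Rev. Lett. \textbf{85}, 708.
\item Weiss, C., 2026, arXiv:2608.20146.
\end{list}

\end{document}
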